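\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tP}{\widetilde{\Pr}}

\begin{document}

\title{Tails of random sums:\\ a two-term formula and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The total claim size in the collective risk model can be large because one claim is large or because there are many claims. We show that these two mechanisms account for every tail in a wide class. The class contains the consistently varying tails with a finite moment of order above one, the lognormal tails, and the Weibull tails of every shape parameter below one. The total claim size has a prescribed tail in this class if and only if that tail is asymptotic to a sum of two terms. The first is the expected claim number times the tail of one claim. The second is the tail obtained when the claims are replaced by light-tailed ones with the same first $k$ moments, where $k$ is determined by the prescribed tail. No regularity is required of the claim number or of the claim size, and neither tail has to dominate the other. For smooth tails we evaluate the second term in closed form and find all claim number distributions that produce it. Consequences include a corrected form of a conjecture of Denisov, Foss and Korshunov, and the exact tail of the Galton--Watson limit for all heavy-tailed Weibull offspring distributions.

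\medskip\noindent
\emph{Keywords:} Branching process; Collective risk model; Compound distribution; Large deviations; Random sum; Tauberian theorem; Weibull tail.
\end{abstract}

\section{Introduction}

The collective risk model represents the aggregate loss of a portfolio as
\[
 S_N=X_1+\cdots+X_N .
\]
The claim sizes $X,X_1,X_2,\ldots$ are independent and identically distributed (iid) nonnegative random variables with mean $\mu$, and the claim number $N$ is independent of them. There are two classical approximations for a heavy-tailed $S_N$. If $X$ is subexponential and $N$ is light-tailed, then
\begin{equation}\label{E:one}
 \Pr[S_N>x]\sim \E[N]\Pr[X>x]
\end{equation}
(Embrechts et al., 1997, Theorem~A3.20). If $N$ has the heavier tail, the law of large numbers suggests
\begin{equation}\label{E:many}
 \Pr[S_N>x]\sim \Pr[\mu N>x].
\end{equation}
Stam (1973) established both relations for regularly varying tails. Schmidli (1999) asked how far \eqref{E:many} extends, and Robert and Segers (2008) gave sufficient conditions; see also Asmussen et al.\ (1999), Foss and Korshunov (2000) and Jelenkovi\'c et al.\ (2004). For a Weibull claim number, $\Pr[N>x]\sim\exp(-x^\beta)$, these conditions stop at $\beta=1/2$, where \eqref{E:many} ceases to be true.

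We consider three problems that lie outside these approximations. The first arises when the two tails are comparable. Denisov et al.\ (2010, Theorem~7) proved that the right-hand sides of \eqref{E:one} and \eqref{E:many} add up if $N$ has a consistently varying tail and $X$ is strong subexponential with a tail that is no heavier. They conjectured an extension to square-root insensitive $N$ and gave no formula for lighter tails. Denisov et al.\ (2013) describe their work on branching processes as a step towards this general problem.

The second problem is to find the tail when $\beta\ge1/2$. Asmussen et al.\ (1999) and Foss and Korshunov (2000) obtained saddlepoint formulas for a companion sampling problem, and these cover exponential claims. We know of no corresponding result for general heavy-tailed claims.

The third is the inverse problem: which pairs $(N,X)$ produce a given tail? Fa\"y et al.\ (2006) studied it for regularly varying tails, assuming that one of the two contributions is negligible.

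The main result, Theorem~\ref{T:main}, treats the three problems together through the formula
\begin{equation}\label{E:two}
 \Pr[S_N>x]\sim \E[N]\Pr[X>x]+\Pr[X_1^*+\cdots+X_N^*>x].
\end{equation}
Here the $X_i^*$ are any iid light-tailed variables having the same first $k$ moments as $X$. We prove that \eqref{E:two} holds as soon as \emph{either side} belongs to a class $\cT_p$ of heavy tails, where $k<p\le k+1$. Nothing is assumed about $N$ and $X$ separately. A Weibull tail of shape $\beta$ requires $k$ moments, where $k$ is the least integer with $\beta<k/(k+1)$, and this number cannot be reduced. The exponent $1/2$ is thus the first of the thresholds $1/2,2/3,3/4,\ldots$ For smooth tails, Theorem~\ref{T:direct} puts \eqref{E:two} in closed form and Theorem~\ref{T:inverse} solves the inverse problem explicitly.

Several ideas in the proofs are classical. That finitely many moments govern moderate deviations in a power zone goes back to Linnik; see Ibragimov and Linnik (1971). The separation of large claims by truncation is in the spirit of Denisov et al.\ (2008). The saddlepoint in Section~\ref{S:smooth} is a renewal counterpart of that of Foss and Korshunov (2000), and the moving averages there come from the Tauberian theory of Bingham (1981).

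Section~\ref{S:prelim} introduces the classes of tails and the large deviation estimates. Sections~\ref{S:two} and~\ref{S:smooth} contain the main results with their proofs. Section~\ref{S:disc} discusses sharpness, and Section~\ref{S:appl} gives applications.

Throughout, neither $N$ nor $X$ is almost surely zero. We write
\[
 \Fbar(x)=\Pr[X>x],\qquad \Gbar(x)=\Pr[N>x],\qquad U(x)=\Pr[S_N>x],
\]
as well as $g_n=\Pr[N=n]$, $\sigma^2=\mathrm{Var}[X]$ and $M_n=\max(X_1,\ldots,X_n)$, with $S_0=M_0=0$. The minimum and maximum of $a$ and $b$ are $a\wedge b$ and $a\vee b$. Unspecified limits are taken as $x\to\infty$, and $C$ denotes a constant that may change from line to line.

\section{Preliminaries}\label{S:prelim}

\subsection{A class of heavy tails}

Fix $p>1$ and write $t=t(x)=x^{1/p}$. Let $Y,Y_1,Y_2$ be iid, nonnegative and unbounded, with tail function $T(x)=\Pr[Y>x]$, and put
\[
 \Theta_L(x)=\E[\,Y_1\wedge x;\ Y_1>L,\ Y_2>t,\ Y_1+Y_2>x\,].
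\]
Consider the following conditions:
\begin{itemize}
\item[(T1)] $\E[Y^p]<\infty$;
\item[(T2)] $T(x-t)\sim T(x)$;
\item[(T3)] $\lim_{L\to\infty}\limsup_{x\to\infty}\Theta_L(x)/T(x)=0$.
\end{itemize}
The class $\cT_p$ consists of the functions that are asymptotically equivalent to such a $T$. In proofs we work with the tail function itself. For $p=2$, condition (T2) is square-root insensitivity. Condition (T3) is a weighted form of subexponentiality: $Y_1$ stands for the claim number, $Y_2$ for a large claim, and the weight counts the positions that this claim can occupy.

If $Z\ge0$ and $\Pr[Z>y]\le CT(y)$ for all $y\ge0$, then
\begin{equation}\label{E:comp}
 \E[f(Z)]\le C\,\E[f(Y)]\qquad\text{for all nondecreasing $f$ with $f(0)=0$.}
\end{equation}
Hence (T1) and (T3) are unaffected if $T$ is replaced by a tail function whose ratio to $T$ is bounded away from zero and infinity.

\begin{lem}\label{L:basic}
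Let $T$ satisfy {\rm(T1)--(T3)}.
\begin{itemize}
\item[(i)] For every real $K$, $T(x+Kt)\sim T(x)$.
\item[(ii)] Given $\eps>0$, for all large $x$ we have $T(x-y)\le e^{\eps(1+y/t)}T(x)$ for all $y\ge0$.
\item[(iii)] For every $c>0$, the function $x\mapsto T(cx)$ belongs to $\cT_p$.
\end{itemize}
\end{lem}

\begin{proof}
Iterating (T2) gives (i). For (ii), put $a=1-1/p$ and $f(u)=-\log T(u^{1/a})$. This function is nondecreasing, and $f(u+1)-f(u)\to0$ by (i). So for large $u$ we have $f(u)\le\eps u$ and $f(u)-f(w)\le\eps(1+u-w)$ for all $w\in[0,u]$. Take $u=x^a=x/t$. If $y\le x$, use the second inequality with $w=(x-y)^a\ge u-y/t$. If $y>x$, use the first.

In (iii), only (T3) needs attention. Rescaling replaces the threshold $t$ in $\Theta_L$ by a multiple $c't$. This adds at most $xT(x-t)T(c't)$, which is $o(T(x))$ by (T1) and (T2).
\end{proof}

Recall that $T$ is \emph{consistently varying} if $\lim_{y\uparrow1}\limsup_x T(xy)/T(x)=1$. For $0<\gamma<1$, let $\cW_\gamma$ be the class of functions asymptotically equivalent to $e^{-R}$, where $R(x)/\log x\to\infty$ and, for large $x$, $R(x)$ is nondecreasing and $R(x)/x^\gamma$ is nonincreasing. Conditions of this kind are used, for example, by Jelenkovi\'c and Mom\v{c}ilovi\'c (2004). Lognormal tails belong to every $\cW_\gamma$, and Weibull tails of shape $\beta$ belong to $\cW_\gamma$ for $\gamma>\beta$.

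\begin{lem}\label{L:examples}
\begin{itemize}
\item[(i)] A consistently varying tail with a finite moment of order $p$ belongs to $\cT_p$.
\item[(ii)] If $\gamma<1-1/p$, then $\cW_\gamma\subset\cT_p$. Moreover, $c_1T_1+c_2T_2\in\cT_p$ for $T_1,T_2\in\cW_\gamma$ and $c_1,c_2>0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Consistent variation implies (T2) and $T(x/2)=O(T(x))$. Since $xT(t)\to0$, condition (T3) follows from
\[
 \Theta_L(x)\le xT(x/2)T(t)+\E[Y;Y>L]\,T(x/2).
\]

(ii) We may take $T=e^{-R}$ on an interval $[x_0,\infty)$ on which the monotonicity assumptions hold; $R$ is then continuous there. Condition (T1) is clear. For $x_0\le y\le x/2$ and $u=y/x$,
\begin{equation}\label{E:conc}
 R(x)-R(x-y)\le R(x)\{1-(1-u)^\gamma\}\le R(y)\,\frac{1-(1-u)^\gamma}{u^\gamma}\le(2^\gamma-1)R(y),
\end{equation}
because the last fraction increases with $u$. The first inequality gives $R(x)-R(x-t)\le R(x)t/x\to0$, which is (T2).

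Put $\delta=2-2^\gamma>0$. On the event defining $\Theta_L$, with $L\ge1$, we have $Y_1\wedge x\le(Y_1\wedge Y_2)^p$. So for large $L$ and $x$, by \eqref{E:conc},
\begin{align*}
 \Theta_L(x)&\le 2\,\E[Y^pT(x-Y);\,L<Y\le x/2]+xT(x/2)^2\\
 &\le T(x)\bigl\{2\,\E[Y^pT(Y)^{\delta-1};\,Y>L]+xT(x/2)^\delta\bigr\}.
\end{align*}
As $y^p\le T(y)^{-\delta/2}$ for large $y$, the last expectation is finite, and (T3) follows. Finally, $c_1T_1+c_2T_2$ satisfies (T2) and is of the same order as $\exp\{-(R_1\wedge R_2)\}\in\cW_\gamma$.
\end{proof}

\subsection{Light-tailed substitutes}

Suppose that $\E[X^k]<\infty$. A \emph{substitute of order $k$} for $X$ is a real random variable $X^*$ that has the same first $k$ moments and satisfies $\E[e^{\eps|X^*|}]<\infty$ for some $\eps>0$. We write $S_n^*$ for the partial sums of iid copies of $X^*$, independent of $N$, and
\[
 B(x)=\Pr[S_N^*>x].
\]
A bounded nonnegative substitute always exists. Indeed, $(\E[X],\ldots,\E[X^k])$ lies in the convex hull of $\{(y,\ldots,y^k):y\ge0\}$, and so is a finite convex combination of points of this curve.

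For $k=1$ one may take $X^*=\mu$, so that $B(x)=\Pr[\mu N>x]$. For $k=2$ one may take $X^*$ normal, so that $B(x)=\Pr[\mu N+\sigma\sqrt N Z>x]$ with $Z$ standard normal and independent of $N$.

\subsection{Large deviations}

In this subsection $\mu=1$, $\E[X^p]<\infty$, and $X^*$ is a substitute of order $k=\lceil p\rceil-1$. If $p\le2$, the sequences $(S_n-n)/n^{1/p}$ and $(S_n^*-n)/n^{1/p}$ are tight, by the Marcinkiewicz--Zygmund law and the central limit theorem. Using the latter also when $p>2$, we obtain for every $p>1$ a constant $K_0$ such that
\begin{equation}\label{E:third}
 \Pr[S_n\ge n-K_0n^{1/p}]\wedge\Pr[S_n^*\ge n-K_0n^{1/p}]\ge1/3\qquad\text{for large $n$.}
\end{equation}

We use the Berry--Esseen inequality in the following form (Petrov, 1975, Chapter~V). For $2<r\le3$, the distribution function of a standardized sum of $n$ iid variables differs from the standard normal one by at most $C\varrho\, n^{1-r/2}$, where $\varrho$ is the absolute moment of order $r$ of one standardized term. Put
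\[
 v_n=\Pr[S_n>x,\ M_n\le t],\qquad b_n=\Pr[S_n^*>x].
\]

\begin{lem}\label{L:LD}
\begin{itemize}
\item[(i)] There is a constant $C_0>0$ such that, for large $x$, $n\le x$ and $0\le\lambda\le1/t$,
\[
 v_n\vee b_n\le\exp\{-\lambda(x-n)+C_0x\lambda^{p\wedge2}\}.
\]
\item[(ii)] If $p>2$ and $\sigma>0$, then
\[
 \lim_{\delta\downarrow0}\ \limsup_{x\to\infty}\ \sup_{0<x-n\le\delta x/t}|v_n/b_n-1|=0.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $m(\lambda)=\E[e^{\lambda(X-1)};X\le t]$ and $m_*(\lambda)=\E[e^{\lambda(X^*-1)}]$. We have $e^w\le1+w+|w|^{p\wedge2}$ for $|w|\le1$, and $\E[X-1;X\le t]\le0$. Hence $m(\lambda)\le1+C_0\lambda^{p\wedge2}$ for $0\le\lambda\le1/t$. The same bound holds for $m_*$, and Markov's inequality gives (i).

For (ii), all estimates below are uniform in $0<y:=x-n\le\delta x/t$. Note that $n\sim x=t^p$. Define $\lambda>0$ by $n(\log m_*)'(\lambda)=y$. Then $\lambda\le C\delta/t\le1/t$ if $\delta$ is small. For $0\le j\le k$ we have $\E[|X-1|^j;X>t]=o(t^{j-p})$. Since $k<p\le k+1$ and the first $k$ moments agree, Taylor's formula gives
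\[
 m(\lambda)-m_*(\lambda)=O(\lambda^p)+o(t^{-p}),\qquad m'(\lambda)-m_*'(\lambda)=O(t^{1-p}).
\]
Consequently,
\begin{equation}\label{E:match}
 n\,|\log m(\lambda)-\log m_*(\lambda)|\le C\delta^p+o(1),\qquad n(\log m)'(\lambda)=y+O(t).
\end{equation}

Let $\Sigma$ be a sum of $n$ iid variables with law $e^{\lambda w}\Pr[X-1\in dw,\,X\le t]/m(\lambda)$. Put $\xi=(\Sigma-y)/(\sigma\sqrt n)$ and $u=\lambda\sigma\sqrt n$. Then
\[
 v_n=m(\lambda)^ne^{-\lambda y}\,\E[e^{-u\xi};\,\xi>0].
\]
The density of the tilted law with respect to the law of $X-1$ is bounded. So its absolute moment of order $r=p\wedge3$ is bounded, and its variance tends to $\sigma^2$ by dominated convergence. By \eqref{E:match} and $t=o(\sqrt n)$, the mean of $\xi$ tends to zero. The distribution function of $\xi$ is therefore within $O(n^{1-r/2})$ of that of a normal density $f$ with mean $o(1)$ and variance $1+o(1)$.

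Let $\varphi$ be the standard normal density and $\psi(u)=\int_0^\infty e^{-uz}\varphi(z)\,dz$, so that $\psi(u)\ge c/(1+u)$ for some $c>0$. The integrand in $\E[e^{-u\xi};\xi>0]$ has total variation at most two, and $f-\varphi\to0$ both uniformly and in $L^1$. Thus
\[
 \E[e^{-u\xi};\,\xi>0]=\psi(u)+O(n^{1-r/2})+o\{1/(1+u)\}.
\]
Now $(1+u)n^{1-r/2}=O(n^{3/2-1/p-r/2})$. The exponent equals $-1/p$ if $p\ge3$ and $-(p-1)(p-2)/(2p)$ if $2<p<3$, so it is negative. It follows that $v_n\sim m(\lambda)^ne^{-\lambda y}\psi(u)$. The same argument gives $b_n\sim m_*(\lambda)^ne^{-\lambda y}\psi(u)$, and \eqref{E:match} completes the proof.
\end{proof}

\section{Main results: The two-term formula}\label{S:two}

The following theorem characterizes the pairs $(N,X)$ for which the random sum has a given tail in $\cT_p$.

\begin{thm}\label{T:main}
Let $p>1$, $k=\lceil p\rceil-1$ and $T\in\cT_p$. The following statements are equivalent:
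\begin{itemize}
\item[(i)] $\Pr[S_N>x]\sim T(x)$;
\item[(ii)] $\E[N]<\infty$, $\E[X^p]<\infty$, and for some substitute of order $k$,
\[
 \E[N]\Pr[X>x]+\Pr[S_N^*>x]\sim T(x).
\]
\end{itemize}
If they hold, the relation in {\rm(ii)} is true for every substitute of order $k$.
\end{thm}

\begin{proof}
Under (i), the inequality $\Pr[N\ge1]\Fbar\le U$ gives $\E[X^p]<\infty$, and $\mu\E[N]=\E[S_N]<\infty$. Fix an arbitrary substitute under (i), and the given one under (ii). By Lemma~\ref{L:basic}(iii) we may assume $\mu=1$. It suffices to prove that
\begin{equation}\label{E:goal}
 U(x)=\E[N]\Fbar(x)+B(x)+o(T(x)).
\end{equation}

Let $H=U$ under (i) and $H=B$ under (ii). For all $K,L>0$,
\begin{align}
 H(x)&=O(T(x)),& H(x-Kt)-H(x+Kt)&=o(T(x)),\label{E:H}\\
 \Fbar(x)&=O(T(x)),& \Fbar(x-L)-\Fbar(x)&=o(T(x)).\label{E:F}
\end{align}
Under (ii), this follows from Lemma~\ref{L:basic}(i), because $\E[N]\Fbar$ and $B$ are both nonincreasing and their sum is equivalent to $T$. Under (i), only the last relation needs an argument. Choose $n\ge1$ and $a$ such that $g_n\Pr[S_{n-1}\le a]>0$, and note that
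\[
 g_n\Pr[S_{n-1}\le a]\,\{\Fbar(x-L)-\Fbar(x)\}\le U(x-L)-U(x+a)=o(T(x)).
\]
We derive \eqref{E:goal} from \eqref{E:H} and \eqref{E:F} alone, in three steps.

\medskip
\emph{The claim number.}
By \eqref{E:third}, $\Gbar(x)\le3H(x-K_0t)$ for large $x$. Hence
\begin{equation}\label{E:G}
 \Gbar(x)\le CT(x)\qquad\text{for all real $x$.}
\end{equation}
If $p\le2$, tightness provides for every $K$ a constant $K'$ such that
\begin{equation}\label{E:window}
 \Pr[|N-x|\le Kt]\le2\{H(x-K't)-H(x+K't)\}=o(T(x)).
\end{equation}
Fix $c>0$. By \eqref{E:G} and Lemma~\ref{L:basic}(ii) with $\eps=c/2$, for large $x$ and all integers $j\ge0$,
\begin{equation}\label{E:sum}
 \sum_{n\le x-jt}g_ne^{-c(x-n)/t}\le\sum_{i\ge j}e^{-ci}\,\Gbar(x-(i+1)t)\le C_c\,e^{-cj/2}\,T(x).
\end{equation}

\medskip
\emph{The small claims.}
Put $\ell=\lceil2x\rceil$, $\widehat N=N\wedge\ell$ and
\[
 V(x)=\Pr[S_{\widehat N}>x,\ M_{\widehat N}\le t]=\sum_ng_n\,v_{n\wedge\ell}.
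\]
Note that $\Pr[M_\ell>t]\le\ell\,\Fbar(t)\to0$. We compare $V(x)$ with $B(x)=\sum_ng_nb_n$ and show that
\begin{equation}\label{E:VB}
 V(x)-B(x)=o(B(x)+T(x)).
\end{equation}

Suppose first that $p\le2$, and fix $j$. By Lemma~\ref{L:LD}(i) with $\lambda=1/t$ and by \eqref{E:sum}, the terms with $n\le x-jt$ contribute at most $Ce^{-j/2}T(x)$ to either sum. The terms with $|n-x|\le jt$ contribute $o(T(x))$, by \eqref{E:window}. Uniformly in $n>x+jt$, tightness gives $v_{n\wedge\ell}\wedge b_n\ge1-\eta_j-o(1)$, where $\eta_j\to0$ as $j\to\infty$. By \eqref{E:G}, these terms contribute at most $C\{\eta_j+o(1)\}T(x)$ to $|V-B|$. Letting $j\to\infty$ proves \eqref{E:VB}.

Suppose next that $p>2$. If $\sigma=0$, then $X=X^*=1$ and $V=B$, so let $\sigma>0$. The central limit theorem gives $\sup_{n\ge x}|v_{n\wedge\ell}-b_n|\to0$. Hence the terms with $n\ge x$ contribute $o(T(x))$ to $|V-B|$. Fix $\delta>0$ and put $c=1\wedge\{\delta/(2C_0)\}$. For $x-n>\delta x/t$, Lemma~\ref{L:LD}(i) with $\lambda=c/t$ yields
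\[
 v_n\vee b_n\le\exp\{-c(x-n)/(2t)\}.
\]
By \eqref{E:sum} with $j=\lfloor\delta x/t^2\rfloor\to\infty$, these terms contribute $o(T(x))$ as well. By Lemma~\ref{L:LD}(ii), the remaining terms contribute at most $\{\eta(\delta)+o(1)\}B(x)$, where $\eta(\delta)\to0$ as $\delta\downarrow0$. This proves \eqref{E:VB}.

Since $V\le U$, at least one of $V$ and $B$ is $O(T)$, by \eqref{E:H}. So by \eqref{E:VB} both are, and
\begin{equation}\label{E:VB2}
 V(x)=O(T(x)),\qquad V(x)=B(x)+o(T(x)).
\end{equation}

\medskip
\emph{The large claims.}
By the law of large numbers and \eqref{E:G},
\[
 0\le U(x)-\Pr[S_{\widehat N}>x]\le\Gbar(2x)\Pr[S_\ell\le x]=o(T(x)).
\]
Thus $U=V+J+o(T)$, where $J(x)=\Pr[S_{\widehat N}>x,\ M_{\widehat N}>t]$. Dominated convergence gives the lower bound
\begin{equation}\label{E:Jlow}
 J(x)\ge\Pr[M_{\widehat N}>x]=\{\E[N]+o(1)\}\Fbar(x).
\end{equation}

For the upper bound, sum over the position of a claim exceeding $t$:
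\[
 J(x)\le\E[D(x-X);\,X>t],\qquad D(z)=\sum_{n\ge1}g_n\,(n\wedge\ell)\Pr[S_{(n\wedge\ell)-1}>z].
\]
We always have $D(z)\le\E[N]$. Put $\omega(x)=\sup_{0\le z\le x}U(z)/T(z)$, which is finite for each $x$. For $0\le z\le x$, split the sum according to whether $n\le z$ or $n>z$. Using \eqref{E:G}, \eqref{E:comp} and $zT(z)\le\E[Y\wedge x;Y>z]$, we find
\[
 D(z)\le zU(z)+3\,\E[N\wedge x;\,N>z]\le C\{1+\omega(x)\}\,\E[Y\wedge x;\,Y>z].
\]
Use this bound on $\{t<X\le x-L\}$ and the bound $\E[N]$ on $\{X>x-L\}$. With $Y_1$ independent of $X$,
\[
 J(x)\le\E[N]\Fbar(x-L)+C\{1+\omega(x)\}\,\E[Y_1\wedge x;\ Y_1>L,\ X>t,\ Y_1+X>x].
\]
By \eqref{E:F} and \eqref{E:comp}, we may replace $X$ by $Y_2$ at the cost of a constant. Hence
\begin{equation}\label{E:Jup}
 J(x)\le\E[N]\Fbar(x)+o(T(x))+C_1\{1+\omega(x)\}\,\Theta_L(x),
\end{equation}
where $C_1$ does not depend on $L$.

By (T3), we can choose $L$ such that $C_1\Theta_L(x)\le T(x)/2$ for large $x$. Then \eqref{E:F}, \eqref{E:VB2} and \eqref{E:Jup} give $U(x)/T(x)\le C+\omega(x)/2$ for $x\ge x_1$, say. As $\omega$ is nondecreasing, it follows that $\omega(x)\le\omega(x_1)\vee\{C+\omega(x)/2\}$, so $\omega$ is bounded. Now let $x\to\infty$ and then $L\to\infty$ in \eqref{E:Jup}. Together with \eqref{E:Jlow}, this gives $J=\E[N]\Fbar+o(T)$. In view of \eqref{E:VB2}, relation \eqref{E:goal} follows.
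\end{proof}

Denisov et al.\ (2010) asked for the weakest conditions on $N$ under which \eqref{E:one} holds for a given claim size distribution. The first part of the following corollary answers this question for claim size tails in $\cT_p$.

\begin{cor}\label{C:main}
Let $\E[N]<\infty$ and $\E[X^p]<\infty$, and form $B$ with a substitute of order $\lceil p\rceil-1$.
\begin{itemize}
\item[(i)] If $\Fbar\in\cT_p$, then \eqref{E:one} holds if and only if $B(x)=o(\Fbar(x))$.
\item[(ii)] If $B\in\cT_p$, $\Fbar(x)=O(B(x))$ and $\Fbar(x-1)\sim\Fbar(x)$, then \eqref{E:two} holds.
\end{itemize}
\end{cor}

\begin{proof}
For (i), take $T=\E[N]\Fbar$ in Theorem~\ref{T:main}. For (ii), relations \eqref{E:H} and \eqref{E:F} hold with $T\sim B$ and $H=B$, and they imply \eqref{E:goal}.
\end{proof}

\section{Main results: Smooth tails}\label{S:smooth}

It remains to evaluate $B$. In this section $X$ is nondegenerate, $X^*$ is a bounded nonnegative substitute of order $k\ge2$, and $\kappa(\lambda)=\log\E[e^{\lambda X^*}]$.

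Call a real function $Q$ on $[0,\infty)$ \emph{smooth} if it is twice continuously differentiable for large $s$, with
\[
 Q'(s)>0,\qquad Q'(s)\to0,\qquad sQ''(s)\to0,\qquad s\to\infty.
\]
For large $s$, define $\lambda$, $x$ and $\Gamma(x)$ successively by
\begin{equation}\label{E:conj}
 \kappa(\lambda)=Q'(s),\qquad x=s\kappa'(\lambda),\qquad \Gamma(x)=Q(s)+\lambda x-s\kappa(\lambda).
\end{equation}
Differentiation shows that $dx/ds\to\mu$ and $\Gamma'(x)=\lambda$. So $\Gamma$ is well defined for large $x$ and is smooth. Conversely, every smooth $\Gamma$ arises in this way: put $\lambda=\Gamma'(x)$ and $s=x/\kappa'(\lambda)$, and solve the last equation for $Q(s)$. Then $ds/dx\to1/\mu$ and $Q'(s)=\kappa(\lambda)$, so $Q$ is smooth. We call $Q$ and $\Gamma$ \emph{conjugate}.

\begin{thm}\label{T:tauber}
Let $Q$ and $\Gamma$ be smooth and conjugate, let $0\le c<\infty$, and let $N$ be arbitrary. Then $e^{\Gamma(x)}\Pr[S_N^*>x]\to c$ if and only if
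\begin{equation}\label{E:avg}
 \lim_{s\to\infty}\frac1{\delta\sqrt s}\sum_{s<n\le s+\delta\sqrt s}\Pr[N\ge n]\,e^{Q(n)}=c\qquad\text{for every $\delta>0$.}
\end{equation}
\end{thm}

\begin{proof}
By scaling, assume $\mu=1$, and let $X^*\le b$. Let $s$, $x$ and $\lambda$ be related by \eqref{E:conj}, and put $\tau=\min\{n:S_n^*>x\}$. Let $\tP$ be the measure under which the terms have law $e^{\lambda y-\kappa(\lambda)}\Pr[X^*\in dy]$. Since $x<S_\tau^*\le x+b$ and $\lambda\to0$,
\begin{equation}\label{E:tilt}
 e^{\Gamma(x)}B(x)=e^{\Gamma(x)}\sum_{n\ge1}\Pr[N\ge n]\Pr[\tau=n]=\{1+o(1)\}\sum_{n\ge1}a_n\pi_s(n),
\end{equation}
where
\[
 a_n=\Pr[N\ge n]e^{Q(n)},\quad \pi_s(n)=e^{\Delta(n)}\,\tP[\tau=n],\quad \Delta(n)=Q(s)+(n-s)Q'(s)-Q(n).
\]

\medskip
\emph{The weights.}
Uniformly in $n\ge1$,
\[
 |\Delta(n)|\le o(1)\,(n-s)^2/(n+s).
\]
For $s/2\le n\le2s$ this is Taylor's formula, and for the other $n$ it follows from $Q'\to0$.

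The event $\{\tau=n\}$ confines $S_n^*$ to an interval of length $b$, with endpoint at distance $|n-s|\kappa'(\lambda)$ from its mean under $\tP$. For large $x$ this requires $n\ge2$. Split the sum into two halves, one of which must account for half of the deviation. Apply Hoeffding's inequality to that half. The other half falls in any given interval of length $b$ with probability at most $Cn^{-1/2}$, by the Berry--Esseen inequality. This gives $\tP[\tau=n]\le Cn^{-1/2}\exp\{-c_1(n-s)^2/n\}$ for some $c_1>0$. After decreasing $c_1$, we have for large $s$
\begin{equation}\label{E:gauss}
 \pi_s(n)\le Cs^{-1/2}\exp\{-c_1(n-s)^2/(n+s)\},\qquad n\ge1.
\end{equation}

Let $\phi$ be the normal density with mean zero and variance $\sigma^2$. Apply the Berry--Esseen inequality to $\tP[\tau\le n]=\tP[S_n^*>x]$. For fixed $K$ and a fixed integer $h\ge1$, uniformly in $|n-s|\le2K\sqrt s$,
\begin{equation}\label{E:cell}
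 \sum_{n<j\le n+h}\pi_s(j)=\frac h{\sqrt s}\Bigl\{\phi\Bigl(\frac{n-s}{\sqrt s}\Bigr)+O(1/h)+o(1)\Bigr\}.
\end{equation}
The constant in $O(1/h)$ depends on neither $K$ nor $h$.

\medskip
\emph{Reduction to a Gaussian average.}
Let $\nu_s$ be the measure with mass $a_n/\sqrt s$ at the point $(n-s)/\sqrt s$, for each $n\ge1$. Partition the integers into consecutive cells $I_i$ of length $h$, and let $\bar a_i$ be the average of $a_n$ over $I_i$. Since $\Pr[N\ge n]$ is nonincreasing and $Q'\to0$,
\begin{equation}\label{E:mono}
 \{1-o(1)\}\,\bar a_{i+1}\le a_n\le\{1+o(1)\}\,\bar a_{i-1},\qquad n\in I_i,\quad i\to\infty.
\end{equation}
For $h$ large and fixed, \eqref{E:cell} and \eqref{E:mono} give $\sum_na_n\pi_s(n)\ge c_2\,\nu_s((0,1])$ for large $s$, with $c_2>0$. Hence each of the two statements in the theorem implies
\begin{equation}\label{E:bdd}
 \sup_{s\ge1}\nu_s((0,1])<\infty,
\end{equation}
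and we assume this from now on.

By \eqref{E:bdd}, the sum of the $a_n$ over any subinterval of $[1,2s]$ of length $\sqrt s$ is at most $C\sqrt s$, and $a_n\le C\sqrt n$ for all $n$. By \eqref{E:gauss}, the indices with $|n-s|>K\sqrt s$ therefore contribute at most $\eta(K)+o(1)$ to $\sum_na_n\pi_s(n)$, where $\eta(K)\to0$ as $K\to\infty$. The same is true of their contribution to $\int\phi\,d\nu_s$. By \eqref{E:cell} and \eqref{E:mono}, summed over cells, the other indices contribute
\[
 \int_{[-K,K]}\phi\,d\nu_s+O(K/h)+O(\phi(K))+o(1)
\]
to $\sum_na_n\pi_s(n)$; the term $O(\phi(K))$ accounts for the boundary cells. Let $s\to\infty$, then $h\to\infty$, then $K\to\infty$. By \eqref{E:tilt},
\begin{equation}\label{E:red}
 e^{\Gamma(x)}B(x)=\int\phi\,d\nu_s+o(1).
\end{equation}

\medskip
\emph{The Tauberian step.}
Condition \eqref{E:avg} is equivalent to the vague convergence of $\nu_s$ to $c$ times Lebesgue measure. By the tail estimate above, it implies $\int\phi\,d\nu_s\to c$.

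Conversely, suppose that $\int\phi\,d\nu_s\to c$. By \eqref{E:bdd}, every sequence tending to infinity has a subsequence $s_i$ along which $\nu_{s_i}$ converges vaguely. The limit $\nu$ gives bounded mass to intervals of length one, so it is a tempered distribution. Applying the hypothesis along $s_i+w\sqrt{s_i}$ gives $\int\phi(z-w)\,\nu(dz)=c$ for every real $w$. The Fourier transform of $\phi$ is smooth and has no zeros. Hence the Fourier transform of $\nu(dz)-c\,dz$ vanishes, and $\nu(dz)=c\,dz$. This proves \eqref{E:avg}. By \eqref{E:red}, the proof is complete.
\end{proof}

Combining Theorems~\ref{T:main} and~\ref{T:tauber} gives explicit answers to the direct and the inverse problem.

\begin{thm}\label{T:direct}
Let $0<\gamma<k/(k+1)$. Suppose that $\Pr[N>s]\sim e^{-Q(s)}$, where $Q$ is smooth,
\[
 Q(s)/\log s\to\infty\qquad\text{and}\qquad\limsup_{s\to\infty}sQ'(s)/Q(s)<\gamma .
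\]
Let $\Gamma$ be conjugate to $Q$. If $\Fbar\in\cW_\gamma$ or $\Fbar(x)=o(e^{-\Gamma(x)})$, then
\begin{equation}\label{E:closed}
 \Pr[S_N>x]\sim\E[N]\Pr[X>x]+e^{-\Gamma(x)}.
\end{equation}
\end{thm}

\begin{proof}
Condition \eqref{E:avg} holds with $c=1$, so $B\sim e^{-\Gamma}$. In \eqref{E:conj} we have $x\Gamma'(x)=\lambda x\sim sQ'(s)$ and $\lambda x-s\kappa(\lambda)=O(s\lambda^2)=o(Q(s))$. Thus $\Gamma(x)\sim Q(s)$ and $\limsup_x x\Gamma'(x)/\Gamma(x)<\gamma$, so $e^{-\Gamma}\in\cW_\gamma$. By Lemma~\ref{L:examples}(ii), the right-hand side of \eqref{E:closed} belongs to $\cT_{k+1}$. Apply Theorem~\ref{T:main} with $p=k+1$.
\end{proof}

\begin{thm}\label{T:inverse}
Let $\Gamma$ be smooth, with $e^{-\Gamma}\in\cT_p$ and $k<p\le k+1$. Suppose that $e^{\Gamma(x)}\Fbar(x)\to a\in[0,\infty)$, and let $Q$ be conjugate to $\Gamma$. Then $\Pr[S_N>x]\sim e^{-\Gamma(x)}$ if and only if $\E[N]<\infty$ and \eqref{E:avg} holds with $c=1-a\E[N]$.
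\end{thm}

\begin{proof}
By Theorem~\ref{T:main}, the first statement is equivalent to $\E[N]<\infty$ together with $e^{\Gamma(x)}B(x)\to1-a\E[N]$. Either side of the asserted equivalence forces $1-a\E[N]\ge0$, so Theorem~\ref{T:tauber} applies.
\end{proof}

\paragraph*{Example.}
Choose the monetary unit so that $\mu=1$, and let $\kappa_j$ be the cumulants of $X^*$. For $j\le k$ they are those of $X$. Let $Q(s)=\rho s^\beta$ with $\rho>0$ and $0<\beta<k/(k+1)$. With $z=\rho\beta x^{\beta-1}$, equations \eqref{E:conj} become
\begin{equation}\label{E:weib}
 \kappa(\lambda)\,\kappa'(\lambda)^{\beta-1}=z,\qquad \frac{\Gamma(x)}x=\lambda+\frac{1-\beta}\beta\,\frac{\kappa(\lambda)}{\kappa'(\lambda)}.
\end{equation}
By the inverse function theorem, $\Gamma(x)/x$ is a convergent power series $\sum_{j\ge1}d_jz^j$ for small $z$. The coefficient $d_j$ depends only on $\beta$ and $\kappa_2,\ldots,\kappa_j$. Hence
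\begin{equation}\label{E:series}
 \Gamma(x)=\sum_{1\le j\le1/(1-\beta)}d_j\,(\rho\beta)^j\,x^{1-j(1-\beta)}+o(1),
\end{equation}
and only cumulants of $X$ occur in this sum. The first coefficients are
\[
 d_1=\frac1\beta,\qquad d_2=-\frac{\kappa_2}2,\qquad d_3=\frac{\beta\kappa_2^2}2-\frac{\kappa_3}6 .
\]
As $k$ is arbitrary, Theorem~\ref{T:direct} gives the exact tail of $S_N$ for every Weibull claim number with $\beta<1$, combined with any lognormal or Weibull claim size. For exponential claims, $\rho=1$ and $1/2\le\beta<2/3$, we recover the factor $\exp(\beta^2x^{2\beta-1}/2)$ that Robert and Segers (2008, Section~5) derive from Foss and Korshunov (2000).

\section{Discussion}\label{S:disc}

The number of moments in Theorem~\ref{T:main} cannot be reduced. In \eqref{E:weib}, a change of $\eps$ in $\kappa_j$, with $j\ge2$, changes $\lambda$ by $-\eps\{1+j(\beta-1)\}z^j/j!$. It changes $\kappa/\kappa'$ by this amount plus $\eps(1-j)z^j/j!$, in both cases up to terms of order $z^{j+1}$. So $d_j$ changes by $-\eps/j!$. Now let $N$ have a Weibull tail with $k/(k+1)\le\beta<1$. Take two bounded nondegenerate claim size distributions with mean one whose first $k$ moments agree and whose moments of order $k+1$ differ. Their functions $\Gamma$ differ by an amount of exact order $x^{1-(k+1)(1-\beta)}$, which does not tend to zero. By Theorem~\ref{T:tauber}, the two random sums are not tail equivalent. Their tails satisfy (T1) and (T3) for every $p$, by the proof of Lemma~\ref{L:examples}. Thus (T2) cannot be omitted.

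We turn to the conjecture stated after Theorem~7 of Denisov et al.\ (2010), taking $\mu=1$. It predicts
\begin{equation}\label{E:DFK}
 \Pr[S_N>x]\sim\E[N]\Fbar(x)+\Gbar(x)
\end{equation}
when $X$ is strong subexponential with finite variance, $\Fbar=O(\Gbar)$, and $\Gbar$ is square-root insensitive. Its authors expected that some further regularity might be required. For nonnegative claims, Corollary~\ref{C:main}(ii) with $p=2$ proves \eqref{E:DFK} when $\Gbar$ also satisfies (T1) and (T3). The claim size distribution then only needs to be long-tailed.

Without (T3) the conjecture is false. Let $\Fbar(x)=(1+x/5)^{-6}$, $x_j=2^{2^j}$ and $y_j=\sqrt{x_j}\log^2x_j$. For large $j$, define
\[
 T(x)=x_{j-1}^{-6}=x_j^{-3}\qquad\text{for } x_{j-1}\le x\le x_j-y_j,
\]
and let $\log T$ be linear on $[x_j-y_j,x_j]$. Choose $N$ with $\Gbar(n)=T(n)$ for large integers $n$. Then $x^{-6}/2\le T(x)\le x^{-3}$ for large $x$, and the slope of $-\log T$ is $o(x^{-1/2})$. So all the hypotheses of the conjecture hold, and $N$ has finite variance. Put $n=\lfloor x_j-y_j\rfloor$. Considering the events on which exactly one claim exceeds $2y_j$, we get
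\[
 \Pr[S_n>x_j]\ge n\Fbar(2y_j)\Pr[S_{n-1}>x_j-2y_j,\ M_{n-1}\le2y_j]\sim x_j\Fbar(2y_j).
\]
Therefore $U(x_j)\ge\Gbar(n)\Pr[S_n>x_j]\ge c\,x_j^{-5}\log^{-12}x_j$ for some $c>0$. The right-hand side of \eqref{E:DFK} at $x_j$ is only $O(x_j^{-6})$.

Theorem~\ref{T:inverse} shows a further change at the exponent $1/2$. If $Q'(s)=O(s^{-1/2})$, then \eqref{E:avg} is equivalent to $\Pr[N\ge n]e^{Q(n)}\to c$, by monotonicity. For lighter tails only local averages of the tail of $N$ can be recovered. For instance, let $\Gamma(x)=x^\beta$ with $1/2<\beta<1$, let $\Fbar=o(e^{-\Gamma})$, and put $n_i=\lfloor i^\theta\rfloor$ with $1/\beta<\theta<2$. For large $i$, let $\Pr[N\ge n]$ be constant on $(n_{i-1},n_i]$, equal to the harmonic mean of $e^{-Q}$ over the integers of this block. The blocks have length $o(\sqrt{n_i})$, so \eqref{E:avg} holds with $c=1$, and $\Pr[S_N>x]\sim\exp(-x^\beta)$. Yet $\Pr[N>n_i]/\Pr[N\ge n_i]\to0$, so $N$ is not even long-tailed.

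Two ends of the range of heavy tails are not covered. Condition (T1) excludes random sums with no finite moment of order above one. Condition (T2) excludes random sums with almost exponential tails, such as $\exp(-x/\log x)$. We have also used the independence of $N$ and the claims throughout.

\section{Applications}\label{S:appl}

\paragraph*{Aggregate claims with Weibull tails.}
Let $\mu=1$ and $\Fbar(x)\sim\exp(-\rho x^\beta)$ with $0<\beta<1$. Suppose first that the claim number has the same tail. By \eqref{E:closed} and \eqref{E:series},
\[
 \frac{\Pr[S_N>x]}{\Pr[X>x]}\longrightarrow
 \begin{cases}
 \E[N]+1&\text{if }\beta<1/2,\\
 \E[N]+\exp(\rho^2\sigma^2/8)&\text{if }\beta=1/2,\\
 \infty&\text{if }\beta>1/2.
 \end{cases}
\]
In the last case $\Pr[S_N>x]\sim e^{-\Gamma(x)}$, with $\Gamma$ given by \eqref{E:series}.

Now let $N$ be arbitrary with finite mean. If $\beta<1/2$, Corollary~\ref{C:main}(i) shows that \eqref{E:one} holds if and only if $\Gbar=o(\Fbar)$. If $1/2\le\beta<2/3$, the conjugate of $\rho x^\beta$ is $Q(s)=\rho s^\beta+\frac12\sigma^2\rho^2\beta^2s^{2\beta-1}+o(1)$. By Theorem~\ref{T:tauber}, the necessary and sufficient condition for \eqref{E:one} becomes
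\[
 \frac1{\sqrt s}\sum_{s<n\le s+\sqrt s}\Pr[N\ge n]\exp\bigl(\rho n^\beta+\tfrac12\sigma^2\rho^2\beta^2n^{2\beta-1}\bigr)\to0,\qquad s\to\infty.
\]
The same theorem gives the criterion for larger $\beta$, with more terms in $Q$.

\paragraph*{Branching processes.}
Let $Z_n$ be a Galton--Watson process with $Z_0=1$ and offspring variable $N$, where $m=\E[N]>1$ and $\Pr[N>x]\sim\exp(-\rho x^\beta)$ with $0<\beta<1$. The limit $W$ of $Z_n/m^n$ has mean one, and $mW$ is distributed as $S_N$ with $X$ distributed as $W$.

Denisov et al.\ (2013, Theorem~3) proved the following for strong subexponential offspring distributions whose function $-\log\Gbar$ is regularly varying with index in $(0,1)$. For each $\eps>0$,
\[
 \Pr[Z_n/m^n>x]\le\{1+o(1)\}\,\Gbar((m-\eps)x)\qquad\text{uniformly in $n$.}
\]
This applies to our $N$, and the bound passes to $W$. They also showed that $\Pr[W>x]\sim\Gbar(mx)$ for Weibull tails with $\beta<1/2$. For $\beta>1/2$ they gave a lower bound on the second-order term of $\log\Pr[W>x]$.

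Take $\eps<m-1$ in their upper bound. Then $W$ has all moments, and $\Pr[W>x]=o(e^{-\Gamma(x)})$ because $\Gamma(x)\sim\rho x^\beta$. Theorem~\ref{T:direct} now gives, for every $0<\beta<1$,
\[
 \Pr[W>x]\sim e^{-\Gamma(mx)}.
\]
Here $\Gamma$ is given by \eqref{E:series} with the cumulants of $W$. These are computed recursively from those of $N$:
\[
 \kappa_2=\frac{\mathrm{Var}[N]}{m^2-m},\qquad \kappa_3=\frac{\E[(N-m)^3]+3\kappa_2\mathrm{Var}[N]}{m^3-m},\qquad\ldots
\]
For example, if $\rho=1$ and $\beta<3/4$, then
\[
 \Pr[W>x]\sim\exp\Bigl\{-(mx)^\beta+\frac{\beta^2\kappa_2}2(mx)^{2\beta-1}-\beta^3\Bigl(\frac{\beta\kappa_2^2}2-\frac{\kappa_3}6\Bigr)(mx)^{3\beta-2}\Bigr\}.
\]

\paragraph*{Teletraffic arrivals.}
In the model of Fa\"y et al.\ (2006), $S_N$ is the duration of a flow of $N$ packets separated by the gaps $X_i$. One asks what regular variation of the duration implies about its two ingredients. Let $\alpha>1$, and apply Lemma~\ref{L:examples}(i) and Theorem~\ref{T:main} with $1<p<\alpha\wedge2$ and $X^*=\mu$. The tail of $S_N$ is regularly varying with index $-\alpha$ if and only if $N$ and $X$ have finite means and
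\[
 \E[N]\Pr[X>x]+\Pr[\mu N>x]
\]
is regularly varying with that index. The two functions are then asymptotically equivalent. Neither term has to be negligible, and neither has to be regularly varying: for small $\eps>0$, the two terms may behave like $x^{-\alpha}(1\pm\eps\sin\log x)$.

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}

\item Asmussen, S., Kl\"uppelberg, C., Sigman, K., 1999. Sampling at subexponential times, with queueing applications. Stochastic Processes and their Applications 79, 265--286.

\item Bingham, N.H., 1981. Tauberian theorems and the central limit theorem. Annals of Probability 9, 221--231.

\item Denisov, D., Dieker, A.B., Shneer, V., 2008. Large deviations for random walks under subexponentiality: the big-jump domain. Annals of Probability 36, 1946--1991.

\item Denisov, D., Foss, S., Korshunov, D., 2010. Asymptotics of randomly stopped sums in the presence of heavy tails. Bernoulli 16, 971--994. arXiv:0808.3697.

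\item Denisov, D., Korshunov, D., Wachtel, V., 2013. Tail asymptotics for the supercritical Galton--Watson process in the heavy-tailed case. Proceedings of the Steklov Institute of Mathematics 282, 273--297. arXiv:1303.2306.

\item Embrechts, P., Kl\"uppelberg, C., Mikosch, T., 1997. Modelling Extremal Events for Insurance and Finance. Springer, Berlin.

\item Fa\"y, G., Gonz\'alez-Ar\'evalo, B., Mikosch, T., Samorodnitsky, G., 2006. Modeling teletraffic arrivals by a Poisson cluster process. Queueing Systems 54, 121--140.

\item Foss, S., Korshunov, D., 2000. Sampling at a random time with a heavy-tailed distribution. Markov Processes and Related Fields 6, 543--568.

\item Ibragimov, I.A., Linnik, Yu.V., 1971. Independent and Stationary Sequences of Random Variables. Wolters-Noordhoff, Groningen.

\item Jelenkovi\'c, P.R., Mom\v{c}ilovi\'c, P., 2004. Large deviations of square root insensitive random sums. Mathematics of Operations Research 29, 398--406.

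\item Jelenkovi\'c, P.R., Mom\v{c}ilovi\'c, P., Zwart, B., 2004. Reduced load equivalence under subexponentiality. Queueing Systems 46, 97--112.

\item Petrov, V.V., 1975. Sums of Independent Random Variables. Springer, Berlin.

\item Robert, C.Y., Segers, J., 2008. Tails of random sums of a heavy-tailed number of light-tailed terms. Insurance: Mathematics and Economics 43, 85--92. arXiv:math/0703022.

\item Schmidli, H., 1999. Compound sums and subexponentiality. Bernoulli 5, 999--1012.

\item Stam, A.J., 1973. Regular variation of the tail of a subordinated probability distribution. Advances in Applied Probability 5, 308--327.

\end{list}

\end{document}
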